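\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\had}{\operatorname{had}}
\newcommand{\hadd}{\operatorname{had}_{\mathrm{d}}}
\newcommand{\hads}{\operatorname{had}_{\mathrm{sod}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bfseries Chromatic number and\\ odd dominating models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique model is \emph{dominating} if each branch set dominates all the later ones. Write $\hadd(G)$ for the largest order of such a model in a graph $G$. Now that the linear Hadwiger Conjecture is a theorem, the main question about these models is whether $\chi(G)=O(\hadd(G))$. We prove this up to a doubly logarithmic factor: every $n$-vertex graph has chromatic number, and even list chromatic number, $O(\hadd(G)(\log\log n)^2)$. The known bounds lose a factor of $\log n$ or $\log^2\hadd(G)$.

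The method extends to the strongly odd dominating models of Kawarabayashi, Wood and Yip. For the corresponding parameter $\hads(G)$ we prove $\chi(G)=O((\hads(G)+\log n)(\log\log n)^3)$, and we show that the fractional chromatic number is $O(\hads(G)\log\log n)$. We also show that the fractional chromatic number is at most $3\hads(G)^2-2$, whatever the order of $G$. This answers the fractional form of their question on polynomial bounds.
\end{abstract}

\section{Introduction}

Hadwiger's Conjecture asserted that every graph\footnote{Graphs are finite and simple, and logarithms are natural unless a base is shown. We write $\chi$, $\chi_{\mathrm{list}}$ and $\chi_f$ for the chromatic, list chromatic and fractional chromatic numbers. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. The set $X$ \emph{dominates} $Y$ if $Y\subseteq X\cup N(X)$, and is \emph{connected} if it is non-empty and $G[X]$ is connected. A \emph{weighting} is a function $w\colon V(G)\to[0,\infty)$. We write $w(X)=\sum_{v\in X}w_v$, and $\alpha_w(X)$ for the largest weight of an independent subset of $X$. By duality, $\chi_f(G)\le k$ if and only if $w(V(G))\le k\,\alpha_w(V(G))$ for every weighting $w$.} $G$ has $\chi(G)\le\had(G)$, where $\had(G)$ is the order of a largest complete minor. It has recently been refuted~\cite{OAI1}, but Norin and Steiner~\cite{NS} proved that $\chi(G)=O(\had(G))$. This paper asks how much of that theorem survives for two far more restrictive kinds of minor.

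\begin{enumerate}[label=(\alph*)]
\item A \emph{dominating $K_t$-model}~\cite{IW} consists of disjoint subtrees $T_1,\dots,T_t$ such that $V(T_i)$ dominates $V(T_j)$ whenever $i<j$.
\item Such a model is \emph{strongly odd}~\cite{KWY} if each tree can be properly coloured red and blue so that, whenever $i<j$, each vertex of $T_j$ is adjacent to a vertex of its own colour in $T_i$.
\end{enumerate}
Let $\hadd(G)$ and $\hads(G)$ be the largest $t$ for which $G$ has a model of type (a) and (b), respectively. Then $\hads(G)\le\hadd(G)\le\had(G)$. The odd and the odd dominating Hadwiger numbers are also at least $\hads(G)$, so our bounds in terms of $\hads(G)$ apply to them.

Kawarabayashi, Wood and Yip~\cite{KWY} showed that an $n$-vertex graph has an independent set of size greater than $n/(3\hads(G))$. They asked for the corresponding colouring theorems:
\begin{enumerate}[label=(Q\arabic*)]
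\item Is $\chi(G)=O(\hadd(G))$?
\item Is $\chi(G)$ bounded by a polynomial in $\hads(G)$?
\end{enumerate}
Removing large independent sets one after another gives $\chi(G)=O(\hads(G)\log n)$. Our main result gives (Q1) up to a factor exponentially smaller than $\log n$. In the next three theorems, $C$ is an absolute constant and $n\ge16$.

\begin{thm}\label{thm:dom}
Every $n$-vertex graph $G$ satisfies
\[\chi(G)\le\chi_{\mathrm{list}}(G)\le C\,\hadd(G)\,(\log\log n)^2 .\]
\end{thm}

For strongly odd dominating models, we replace the product of $\hads(G)$ and $\log n$ by essentially their sum.

\begin{thm}\label{thm:sod}
Every $n$-vertex graph $G$ satisfies
\[\chi(G)\le C\,(\hads(G)+\log n)\,(\log\log n)^3 .\]
\end{thm}

Both theorems rest on a bound for weighted independent sets. Reed and Seymour~\cite{RS} proved that $\chi_f(G)\le2\had(G)$, and we obtain the following analogue.

\begin{thm}\label{thm:frac}
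Every $n$-vertex graph $G$ satisfies $\chi_f(G)\le C\,\hads(G)\log\log n$.
\end{thm}

The bound in~\cite{KWY} that depends on $\hads(G)$ alone is exponential: $\chi(G)\le3\cdot2^{\hads(G)}-5$. Our last result answers (Q2) for fractional colouring.

\begin{thm}\label{thm:quad}
Every non-empty graph $G$ satisfies $\chi_f(G)\le3\hads(G)^2-2$.
\end{thm}

We do not settle (Q1) or (Q2) themselves, since the bounds in Theorems~\ref{thm:dom} and~\ref{thm:sod} depend on~$n$.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:context} compares these results with earlier work, and Section~\ref{sec:quad} proves Theorem~\ref{thm:quad}. Section~\ref{sec:ext} introduces the extremal weightings that drive the other proofs. They are used to build dominating models in Section~\ref{sec:dom}, and strongly odd ones in Section~\ref{sec:sod}, where Theorem~\ref{thm:frac} is proved. Theorems~\ref{thm:dom} and~\ref{thm:sod} follow in Section~\ref{sec:round}.

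\subsection{Graph Minors and Colouring}\label{sec:context}

Illingworth and Wood~\cite{IW} asked whether $\chi(G)\le\hadd(G)$, and Illingworth and Steiner~\cite{IS} gave a counterexample. Put $h=\hadd(G)$. Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT} proved that $G$ is $O(h\log^2(2h))$-degenerate. The degeneracy can be of order $h\log h$~\cite{IW}, so greedy colouring cannot beat $h\log h$. Removing independent sets gives $O(h\log(2n/h))$ colours, which is $o(h\log h)$ only for $n=h^{1+o(1)}$. Theorem~\ref{thm:dom} gives $O(h(\log\log h)^2)$ colours whenever $n\le\exp((\log h)^{O(1)})$. For strongly odd models there is no degeneracy bound at all, as bipartite graphs have $\hads(G)\le2$.

For ordinary minors, Delcourt and Postle~\cite{DP} reduced the linear Hadwiger Conjecture to graphs of almost linear order, and its proofs~\cite{NS,OAI2,PW} join small models by paths. Such paths need not be dominated, and $\hadd$ can increase when edges are contracted, so these arguments do not transfer.

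We return instead to the argument of Duchet and Meyniel~\cite{DM}, which repeatedly deletes a connected dominating set of size comparable to the independence number. With vertex weights this step fails. Many light components may hang from a set of heavy vertices, and joining them all may use up most of that set. Our remedy is to choose the weighting afresh at every step, maximising a convex potential that rewards concentrated weights. A light component then cannot have a small neighbourhood, since we could move all the weight into it. Nor can there be many light components, since we could discard a random half and double the rest. The remaining ones are cheap to join.

The set $Z$ in our potential plays a role similar to the precoloured set in the work of Gir\~ao and Narayanan~\cite{GN}. In Section~\ref{sec:round} we sample from a fractional colouring and test the outcome on separators fixed in advance. That idea comes from the treatment of small graphs in~\cite{LL,OAI2,PW}.

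\section{A quadratic bound for fractional colouring}\label{sec:quad}

A \emph{coloured tree} is a subtree $T$ of $G$ with a proper red/blue colouring of $T$. A vertex outside $T$ \emph{sees} the colours of its neighbours in $T$. If every vertex of a set $X$ sees both colours, then $T$ can be placed in front of any strongly odd dominating model in $G[X]$.

We use the following variant of a procedure from \cite[Section~6]{KWY}. Let $T$ be a coloured tree, let $X\subseteq N(V(T))$, and let $S\subseteq V(G)$. To \emph{absorb from $X$ using $S$}, examine the vertices of $X$ in a fixed order. Call $v$ \emph{deficient} if, at its turn, it sees only one colour in the current tree. If $v$ is deficient and lies in $S$, attach it to the tree as a leaf of the other colour. At the end,
\begin{enumerate}[label=(A\arabic*)]
\item the attached vertices of either colour form an independent set, and
\item every vertex of $X$ that was not deficient sees both colours.
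\end{enumerate}

The next proof is a weighted counterpart of the quadratic density bound in~\cite{GNTT}. The choice of $T$ follows the maximal connected sets of Reed and Seymour~\cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We show, by induction on $h\ge1$ and then on $|V(G)|$, that $\hads(G)\le h$ implies $w(V(G))\le(3h^2-2)\alpha_w(V(G))$ for every weighting $w$. If $h=1$ then $G$ has no edges. So let $h\ge2$ and $V(G)\ne\emptyset$.

Choose a maximal connected set $T$ with $w(T)\le(h+1)\alpha_w(T)$; single vertices qualify. Let $F=N(T)$ and $R=V(G)\setminus(T\cup F)$. Suppose that $y\in F$ and that $J\subseteq N(y)\cap R$ is independent. The connected set $T\cup\{y\}\cup J$ contains an independent set of weight $\alpha_w(T)+w(J)$. By maximality, $w_y+w(J)>(h+1)w(J)$, so $w(J)\le w_y/h$.

Let $I$ be an independent subset of $R$ of maximum weight, and put $\delta=\alpha_w(V(G))-w(I)$. There are no edges between $T$ and $R$, so $\delta\ge\alpha_w(T)$. Adding to $I$ a heaviest independent subset of $F$, and deleting its neighbours from $I$, shows that $\delta\ge(1-1/h)\alpha_w(F)$.

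Colour a spanning tree of $G[T]$ and absorb from $F$ using $V(G)$. By (A1) and (A2), this splits $F$ into two independent sets and a set inducing a graph with $\hads\le h-1$. By induction on $h$, we get $w(F)\le3(h-1)^2\alpha_w(F)\le3h(h-1)\delta$. Hence
\[w(T\cup F)\le\big(h+1+3h(h-1)\big)\delta\le(3h^2-2)\delta .\]
Induction on $|V(G)|$ gives $w(R)\le(3h^2-2)w(I)$, and the result follows by adding.
\end{proof}

\section{Extremal weightings}\label{sec:ext}

For the rest of the paper, $G$ has vertex set $V$ of size $n$, and
\[\Lambda=\log n,\qquad L=\log\log n .\]
By increasing $C$, we may assume that $n$ exceeds any given absolute constant. All constants implied by $O(\cdot)$ are absolute.

In Sections~\ref{sec:ext}--\ref{sec:sod} we fix real numbers $p$ and $k$, and define $\ell$, such that
\begin{equation}\label{eq:pk}
\Lambda^{-2}\le p\le1,\qquad k\ge\max\{100/p,\,1000L\},\qquad \ell=1+\lceil\log_2(1/p)\rceil\le4L .
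\end{equation}
A \emph{sample} is a random set $S\subseteq V$ containing each vertex independently with probability $p$. A \emph{selection} is a random independent set $I$, defined jointly with a sample $S$, such that $I\subseteq S$. The case $p=1$ suffices for fractional colouring. Smaller $p$ will provide the concentration needed in Section~\ref{sec:round}. Our goal is the following.

\begin{prop}\label{prop:main}
There is an absolute constant $C_0$ with the following property. Suppose that \eqref{eq:pk} holds, and that $k\ge C_0L\hadd(G)$ or $k\ge C_0L\ell\hads(G)$. Then some selection $I$ has $\PP(v\in I)\ge1/k$ for all $v\in V$.
\end{prop}

For a weighting $w$, define $f(w)=\E\,\alpha_w(S)$, where $S$ is a sample. This function is continuous, monotone and positively homogeneous, and $f(w)\ge pw_v$ for every $v$.

\begin{lem}\label{lem:dual}
Let $U\subseteq V$ and $y\in\mathbb{R}^U$. If $y\cdot w\le f(w)$ for every weighting $w$ supported on $U$, then some selection $I\subseteq U$ has $\PP(v\in I)\ge y_v$ for all $v\in U$.
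\end{lem}

\begin{proof}
The vectors $(\PP(v\in I))_{v\in U}$ of selections $I\subseteq U$ form a polytope $\Pi$, and $\max_{x\in\Pi}x\cdot w=f(w)$ for every weighting $w$ supported on $U$. If $y$ lay outside the closed convex set $\Pi-[0,\infty)^U$, then a separating hyperplane would give such a weighting with $y\cdot w>f(w)$.
\end{proof}

We now define the potential. Put
\[a=\frac1{10\Lambda},\qquad \beta=\frac1{14L},\qquad q=\frac8k,\qquad b=3q .\]
For $x>0$ and an integer $j$ with $0\le bj\le1/2$, let
\[\psi_j(x)=1+a\log x+\max\{bj,\ \beta\log(\Lambda^{12}x)\},\qquad g_j(x)=x\,\psi_j(x),\qquad g_j(0)=0 .\]
The function $g_j$ is continuous and convex on $[0,\infty)$. Its right derivative at $x>0$ is
\begin{equation}\label{eq:der}
g_j'(x)=\begin{cases}\psi_j(x)+a+\beta&\text{if }\beta\log(\Lambda^{12}x)\ge bj,\\ \psi_j(x)+a&\text{otherwise.}\end{cases}
\end{equation}

A \emph{state} is a pair $(w,Z)$, where $w$ is a weighting with $f(w)\le1$, and $Z$ is a set of at most $1/(2b)$ vertices of weight zero. Its \emph{vertices} are those in $Z$ or in the support of $w$. Its \emph{value} is
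\[\sum_{v\in V}g_{j(v)}(w_v)-a|Z|,\qquad\text{where } j(v)=|N(v)\cap Z| .\]
All weights in a state are at most $1/p\le\Lambda^2$. We record three properties of the value.

\begin{enumerate}[label=(P\arabic*)]
\item For $0<x\le\Lambda^2$ we have $\psi_j(x)\le g_j'(x)\le3$. So lowering weights in this range by a total of $s$ lowers the value by at most $3s$.
\item Deleting a vertex $z$ from $Z$ lowers the value by at most $b\,w(V)$. If $z$ has at most $k\Lambda^3$ neighbours of positive weight, then the value does not decrease.
\item If $w(V)\ge1$, then the value lies between $0.9\,w(V)-a|Z|$ and $3w(V)$.
\end{enumerate}
For (P2), note that $g_j(x)-g_{j-1}(x)\le bx$, that this difference vanishes for $x\ge\Lambda^{-5}$, and that $b\Lambda^{-5}\cdot k\Lambda^3\le a$. For (P3), convexity gives $\sum_v w_v\log w_v\ge w(V)\log(w(V)/n)\ge-\Lambda w(V)$.

For $X\subseteq V$, let $\Phi(X)$ be the maximum value of a state whose vertices lie in $X$. It exists by compactness. A state attaining $\Phi(X)$ with the fewest vertices is \emph{extremal} for $X$.

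\emph{For the rest of this section, $(w,Z)$ is extremal for some set and has value $\Phi\ge k/2$.} Let $U$ be the support of $w$, and put
\[W=w(U),\qquad c_v=g'_{j(v)}(w_v)\quad(v\in U),\qquad \lambda=\sum_{v\in U}c_vw_v .\]
By \eqref{eq:der} and (P3), using $|Z|\le k/48$, we have
\begin{equation}\label{eq:W}
\lambda\ge\Phi\qquad\text{and}\qquad k/6\le W\le2\Phi .
\end{equation}

\begin{lem}\label{lem:basic}
The set $U$ is connected, and each vertex of $Z$ has more than $k\Lambda^3$ neighbours in $U$. There is a selection $I\subseteq U$ with $\E\,w(I)=f(w)=1$ such that every $v\in U$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\PP(v\in I)=c_v/\lambda\le q$;
\item $I$ fails to dominate $v$ with probability at most $q/p$;
\item $n^{-30}\le w_v\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The claim about $Z$ follows from (P2). Let $w'$ be a weighting supported on $U$ with $f(w')\le1$. By convexity, $(w',Z)$ has value at least $\Phi+c\cdot(w'-w)$, so $c\cdot w'\le\lambda$. By homogeneity, Lemma~\ref{lem:dual} applies to $c/\lambda$. The resulting selection $I\subseteq S$ satisfies
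\[1=c\cdot w/\lambda\le\E\,w(I)\le f(w)\le1 .\]
So equality holds throughout. In particular $\PP(v\in I)=c_v/\lambda\le6/k$, which proves (i), and $w(I)=\alpha_w(S)$ almost surely.

Let $\mathcal{E}$ be the event that $\alpha_w(S\cup\{v\})>\alpha_w(S\setminus\{v\})$. It is independent of the event $v\in S$, and when both occur we have $v\in I$. Hence $\PP(\mathcal{E})\le q/p<1/2$. If $I$ does not dominate $v$, then $I\cup\{v\}$ is independent and $\mathcal{E}$ occurs. This proves (ii). If $w_v>2$, then Markov's inequality gives $\PP(\mathcal{E})\ge\PP(\alpha_w(S)\le2)\ge1/2$, which is impossible. Also $c_v\ge0$ by (i), so $a\log w_v\ge-3$. This proves (iii).

Finally, suppose that $U$ splits into two non-empty sets with no edges between them, and let $w^1,w^2$ be the restrictions of $w$ to them. Then $f(w^1)+f(w^2)=1$, so $w$ is a convex combination of the weightings $w^i/f(w^i)$. With $Z$, one of these forms a state of value at least $\Phi$ on fewer vertices, a contradiction.
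\end{proof}

Fix this selection $I$. For a non-empty set $K\subseteq U$, define
\[\partial K=N(K)\cap(U\cup Z),\qquad \phi(K)=\E\,w(I\cap K),\qquad u(K)=\PP(I\cap\partial K=\emptyset).\]
Note that $\phi(K)=\lambda^{-1}\sum_{v\in K}c_vw_v$, and that $\phi$ sums to at most $1$ over disjoint sets.

\begin{lem}\label{lem:boundary}
Every non-empty set $K\subseteq U$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\phi(K)\ge p\,u(K)\,\alpha_w(K)$;
\item if $b|\partial K|\le1/2$, then $\phi(K)>\exp(-4-b|\partial K|/\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J\subseteq K$ be any selection, with sample $S'$, taken independently of $(I,S)$. The set $(I\setminus K)\cup(J\setminus N(I\setminus K))$ is independent and lies in $(S\setminus K)\cup(S'\cap K)$, which is again a sample. Its expected weight is therefore at most $1$, and so
\begin{equation}\label{eq:resample}
\E\,w\big(J\setminus N(I\setminus K)\big)\le\phi(K).
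\end{equation}
For (i), let $J$ be the intersection of $S'$ with a heaviest independent subset of $K$.

For (ii), let $d_v$ be the number of neighbours of $v\in K$ in $U\setminus K$, so that $qd_v\le1/6$. Put $\tilde w_v=(1-qd_v)w_v$ on $K$ and $\tilde w_v=0$ elsewhere. Apply \eqref{eq:resample} to a set $J\subseteq S'\cap K$ of maximum $\tilde w$-weight. Since $\PP(v\in N(I\setminus K))\le qd_v$, we obtain $0<f(\tilde w)\le\phi(K)$. Thus $(w^*,\partial K)$ is a state, where $w^*=\tilde w/\phi(K)$.

Suppose that (ii) fails. Then $\log(w^*_v/w_v)\ge3+bd_v/\beta$ for each $v\in K$. The vertex $v$ has $j(v)+d_v$ neighbours in $\partial K$. Write $\psi^*_v=\psi_{j(v)+d_v}(w^*_v)$. We claim that
\[\psi^*_v\ge c_v+2a+bd_v .\]
Indeed, in passing from $\psi_{j(v)}(w_v)$ to $\psi_v^*$, the term $a\log x$ increases by at least $3a$. The maximum increases by at least $3\beta+bd_v$ in the first case of \eqref{eq:der}, and by at least $bd_v$ in the second. This proves the claim.

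Since $\psi^*_v\le3$ and $b=3q$, it follows that $(1-qd_v)\psi^*_v\ge c_v+2a$. The new state therefore has value at least
\[\frac1{\phi(K)}\sum_{v\in K}w_v(c_v+2a)-a|\partial K|=\lambda+a\Big(\frac{2w(K)}{\phi(K)}-|\partial K|\Big).\]
Here $w(K)/\phi(K)\ge1/q>|\partial K|$, so the value exceeds $\Phi$. This contradicts extremality.
\end{proof}

For $\theta>0$, let $\mathcal{K}_\theta$ be the family of vertex sets of the components of $G[\{v\in U:w_v<\theta\}]$. The next lemma limits the number of these light components.

\begin{lem}\label{lem:sparse}
For $0<\theta\le2$ we have $\sum_{K\in\mathcal{K}_\theta}u(K)\le\Lambda^8/\theta$.
\end{lem}

\begin{proof}
Fix $A>0$. Let $\mathcal{K}$ consist of those $K\in\mathcal{K}_\theta$ with $A/2<\alpha_w(K)\le A$, and let $M=\sum_{K\in\mathcal{K}}w(K)$. We first show that
\begin{equation}\label{eq:M}
M\le\Lambda^4AW/\theta .
\end{equation}

Let $B=\{v\in U:w_v\ge\theta\}$, so that $|B|\le W/\theta$. Put $\gamma=a/10$, $\tau=\gamma/A$ and $\eta=\Lambda/\tau$. Choose independent uniform signs $\varepsilon_K\in\{-1,1\}$ for $K\in\mathcal{K}$, and define
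\[w'_v=\begin{cases}(1+\varepsilon_K)(1-\gamma)w_v&\text{if }v\in K\in\mathcal{K},\\ \max\{w_v-\eta,0\}&\text{if }v\in B,\\ w_v&\text{otherwise.}\end{cases}\]

\emph{The effect on $f$.} Fix a set $S\subseteq V$. For $Y\subseteq B$, let $s_K(Y)=\alpha_w((K\cap S)\setminus N(Y))$, which lies in $[0,A]$. Put
\[\Xi(S)=\max_{Y\subseteq B}\Big(\sum_{K\in\mathcal{K}}\big((1-\gamma)\varepsilon_K-\gamma\big)s_K(Y)-\eta|Y|\Big).\]
Then $\alpha_{w'}(S)\le\alpha_w(S)+\Xi(S)$. To see this, take an independent set $J\subseteq S$ of maximum $w'$-weight, with no vertex of $w'$-weight zero, and let $Y=J\cap B$. We have $w'(Y)=w(Y)-\eta|Y|$ and $w'(J\cap K)\le(1+\varepsilon_K)(1-\gamma)s_K(Y)$. Replacing each $J\cap K$ by a set attaining $s_K(Y)$ gives an independent subset of $S$, whose $w$-weight is at most $\alpha_w(S)$. The inequality follows.

For $0\le s\le A$ we have $\E\exp\big(\tau((1-\gamma)\varepsilon_K-\gamma)s\big)\le\exp(\tau^2s^2/2-\tau\gamma s)\le1$. Taking expectations over the signs,
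\[\E\,e^{\tau\Xi(S)}\le\sum_{Y\subseteq B}n^{-|Y|}\le e .\]
Since $\max\{x,0\}\le e^{x-1}$, this gives $\E\max\{\Xi(S),0\}\le1/\tau$. Now average over a sample $S$ and apply Markov's inequality. With probability at least $2/3$, the signs satisfy
\begin{equation}\label{eq:f}
f(w')\le1+3/\tau .
\end{equation}

\emph{The effect on the value.} Let $H_K=\sum_{v\in K}g_{j(v)}(2(1-\gamma)w_v)$. By symmetry, $\sum_K\varepsilon_KH_K\ge0$ with probability at least $1/2$. Fix signs for which this and \eqref{eq:f} both hold. Under $w'$, the members of $\mathcal{K}$ contribute at least $\frac12\sum_KH_K$ to the value. For each of their vertices,
\[\tfrac12g_{j(v)}(2(1-\gamma)w_v)\ge(1-\gamma)w_v\big(\psi_{j(v)}(w_v)+0.65a\big)\ge g_{j(v)}(w_v)+0.3aw_v .\]
So their contribution has increased by at least $0.3aM$. By (P1), the change on $B$ costs at most $3\eta|B|$. Dividing $w'$ by $1+3/\tau$ produces a state with the same set $Z$. As $w'(V)\le2W$ and no $w'$-weight exceeds $4$, this division costs at most $18W/\tau$. By extremality,
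\[0.3aM\le3\eta|B|+\frac{18W}{\tau}\le\frac{4\Lambda AW}{\gamma\theta},\]
which gives \eqref{eq:M}, since $n$ is large.

By Lemma~\ref{lem:boundary}(i), each $K\in\mathcal{K}$ has $u(K)\le2\phi(K)/(pA)\le6w(K)/(\lambda pA)$. With \eqref{eq:W} and \eqref{eq:M}, this gives $\sum_{K\in\mathcal{K}}u(K)\le12\Lambda^6/\theta$. Every $\alpha_w(K)$ lies between $n^{-30}$ and $2n$, so at most $50\Lambda$ choices of $A$ cover $\mathcal{K}_\theta$. Summing over them proves the lemma.
\end{proof}

\section{Dominating models}\label{sec:dom}

We now find one branch set while losing only a small part of the potential. The way we connect a dominating set is a weighted form of the argument in~\cite{DM}.

\begin{lem}\label{lem:step}
If $X\subseteq V$ and $\Phi(X)\ge k/2$, then some connected set $T\subseteq X$ satisfies
\[\Phi(X\cap N(T))\ge\big(1-O(L/k)\big)\Phi(X).\]
\end{lem}

\begin{proof}
Take an extremal state $(w,Z)$ for $X$, and use the notation of Section~\ref{sec:ext}. Note that $k\le6W\le12n$.

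\emph{A dominating set.} Let $R$ contain each vertex of $U\cup Z$ independently with probability $\rho=2b/\beta=672L/k$. Let $I_1,\dots,I_\ell$ be copies of $I$, independent of one another and of $R$. Let $Y$ be the set of vertices of $U$ that no $I_i$ dominates. By Lemma~\ref{lem:basic}(ii), each vertex lies in $Y$ with probability at most $(q/p)^\ell\le(q/p)2^{1-\ell}\le q$. The set $D=R\cup I_1\cup\dots\cup I_\ell\cup Y$ dominates $U$, and
\begin{equation}\label{eq:D}
\E\,w(D)\le\rho W+\ell+qW=O(L\Phi/k),\qquad \E|D\cap Z|\le\frac{\rho}{2b}=14L .
\end{equation}

\emph{Few light components are missed.} Call $K\in\mathcal{K}_\theta$ \emph{missed} if $D\cap\partial K=\emptyset$, and let $m(\theta)$ be the number of missed members of $\mathcal{K}_\theta$. Considering only $I_1$ and $R$, we see that $K$ is missed with probability at most $u(K)\exp(-2b|\partial K|/\beta)$. This is at most $\Lambda^{-14}u(K)$ if $b|\partial K|>1/2$, and at most $e^4\phi(K)$ otherwise, by Lemma~\ref{lem:boundary}(ii). Lemma~\ref{lem:sparse} now gives $\E\,m(\theta)\le\Lambda^{-6}/\theta+e^4$ for $\theta\le2$. Since $\mathcal{K}_\theta$ is empty for $\theta\le n^{-30}$,
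\begin{equation}\label{eq:missed}
\E\int_0^2m(\theta)\,d\theta=O(1).
\end{equation}

\emph{Connecting $D$.} Starting from $G[D]$, insert the vertices of $U\setminus D$ in order of non-decreasing weight. We maintain a set $T$, initially $D$, that meets each component of the current graph in a connected set. Suppose that $v$, when inserted, has neighbours in $r_v$ components. Then $r_v\ge1$, since $v$ has a neighbour in $D$. If $r_v=1$, do nothing. Otherwise add to $T$ the vertex $v$ and one of its neighbours in each of these components, choosing one of them in $D$. Every inserted vertex has a neighbour in $D$ within its own component, so the property is maintained. At most $r_v\le2(r_v-1)$ vertices are new to $T$, and each has weight at most $w_v$.

The final graph $G[U\cup D]$ is connected by Lemma~\ref{lem:basic}, and hence so is the final set $T$. Let $\nu(\theta)$ be the number of components of $G[D\cup\{v\in U:w_v<\theta\}]$. Then $\nu(\theta)-1$ is the sum of $r_v-1$ over the inserted vertices with $w_v\ge\theta$. Therefore
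\[w(T\setminus D)\le2\sum_{v\in U\setminus D}(r_v-1)w_v=2\int_0^2(\nu(\theta)-1)\,d\theta .\]
Each component counted by $\nu(\theta)$ contains a vertex of $D\cap Z$, or contains a vertex of $D$ of weight at least $\theta$, or is a missed member of $\mathcal{K}_\theta$. Hence
\[w(T)\le3w(D)+4|D\cap Z|+2\int_0^2m(\theta)\,d\theta ,\]
and $\E\,w(T)=O(L\Phi/k)$ by \eqref{eq:D} and \eqref{eq:missed}.

\emph{The new state.} Set the weights on $T$ to zero, and replace $Z$ by $Z\cap N(T)$. This gives a state whose vertices lie in $X\cap N(T)$. A vertex of $Z$ is lost only if it lies in $R$ or has no neighbour in $R$. By Lemma~\ref{lem:basic}, this has probability at most $\rho+e^{-\Lambda^3}\le\rho+12/k$. By (P1) and (P2), the expected loss of value is at most
\[3\,\E\,w(T)+b|Z|W(\rho+12/k)=O(L\Phi/k).\]
Some outcome loses no more than this.
\end{proof}

\section{Strongly odd dominating models}\label{sec:sod}

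The next lemma combines $\ell$ connected dominating sets into one branch set of a strongly odd dominating model.

\begin{lem}\label{lem:parity}
Let $A_1,\dots,A_\ell,X$ be disjoint subsets of $V$, where $\Phi(X)\ge k/2$ and each $A_i$ is connected and dominates $X$. Then there are a coloured tree $T$ in $G[A_1\cup\dots\cup A_\ell\cup X]$ and a set $X'\subseteq X\setminus V(T)$ such that every vertex of $X'$ sees both colours, and $\Phi(X')\ge(1-O(\ell/k))\Phi(X)$.
\end{lem}

\begin{proof}
Take an extremal state $(w,Z)$ for $X$, with notation as before. Colour a spanning tree of $G[A_1]$, and absorb from $U$ using a sample $S$. Let $Q$ be the set of deficient vertices, so that the attached vertices are those of $Q\cap S$. By (A1), $\E\,w(Q\cap S)\le2f(w)=2$. Whether $v$ is deficient depends only on earlier vertices, so $\E\,w(Q)=\E\,w(Q\cap S)/p$. By Markov's inequality, we can fix an outcome with $w(Q\cap S)\le6$ and $w(Q)\le6/p$. Call the resulting tree $T_0$.

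The vertices of $U\setminus Q$ see both colours in $T_0$. Their total weight is at least $k/6-6/p\ge k/10$, and each has weight at most $2$. So we can choose distinct vertices $y_2,\dots,y_\ell$ among them. For each $i\ge2$ independently, give a spanning tree of $G[A_i]$ one of its two proper colourings at random. Join $y_i$ to a neighbour in $A_i$ and give $y_i$ the opposite colour. Then join $y_i$ to a neighbour in $T_0$ whose colour differs from its own. This produces one coloured tree.

Each vertex of $Q\setminus S$ now sees both colours, except with probability at most $2^{1-\ell}\le p$. Fix an outcome in which the exceptions have total weight at most $6$. Let $U'$ be the set of vertices of $U$ that lie outside the tree and see both colours. Then $w(U\setminus U')\le12+2\ell$. Restrict $w$ to $U'$, and delete from $Z$ every vertex with at most $k\Lambda^3$ neighbours in $U'$. By (P1) and (P2), the value falls by $O(\ell)$.

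It remains to deal with $Z$. Independently for each vertex of $U'$, attach it as a red leaf with probability $1/k$, as a blue leaf with probability $1/k$, and otherwise leave it alone. Both attachments are possible, because the vertex sees both colours. Let $T$ be the resulting tree. Each remaining vertex of $Z$ sees both colours in $T$, except with probability at most $2e^{-\Lambda^3}\le24/k$. Delete the exceptions from $Z$, and set the weights of the new leaves to zero. The expected loss of value is $O(W/k)$. Choose an outcome that loses no more than this, and let $X'$ be the set of vertices of the resulting state. The total loss is $O(\ell+W/k)=O(\ell\Phi/k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that there is no such selection. By Lemma~\ref{lem:dual} and scaling, some weighting $w$ has $w(V)=k$ and $f(w)\le1$. By (P3), $\Phi(V)\ge0.9k$.

First suppose that $k\ge C_0Lh$, where $h=\hadd(G)$. Let $X_0=V$. For $i=1,\dots,h$, apply Lemma~\ref{lem:step} to $X_{i-1}$ to obtain $T_i$, and let $X_i=X_{i-1}\cap N(T_i)$. The total relative loss in $\Phi$ is $O(Lh/k)$. If $C_0$ is large, then $\Phi$ stays above $k/2$, so every application is valid and $X_h\ne\emptyset$. Spanning trees of $G[T_1],\dots,G[T_h]$, followed by a vertex of $X_h$, form a dominating $K_{h+1}$-model. This is a contradiction.

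Now suppose that $k\ge C_0L\ell h$, where $h=\hads(G)$. Perform $h$ rounds. In each, apply Lemma~\ref{lem:step} $\ell$ times in succession to obtain $A_1,\dots,A_\ell$ and a set $X$ that they all dominate. Then apply Lemma~\ref{lem:parity}, and start the next round from $X'$. The total relative loss is $O(L\ell h/k)$, so again $\Phi$ stays above $k/2$. The $h$ coloured trees, followed by a vertex of the last set $X'$, form a strongly odd dominating $K_{h+1}$-model. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Apply Proposition~\ref{prop:main} with $p=1$, so that $\ell=1$, and with $k=O(L\hads(G))$. A random independent set that contains each vertex with probability at least $1/k$ shows that $\chi_f(G)\le k$.
\end{proof}

\section{Ordinary and list colouring}\label{sec:round}

In this section $p=1/(12\Lambda)$. Call an integer $k\ge100\Lambda L$ \emph{admissible} if some selection contains each vertex with probability at least $1/k$. A selection usually meets a given set in only an $O(p)$ fraction of its vertices. This lets us make progress on many sets at once.

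\begin{lem}\label{lem:halve}
Let $k$ be admissible, and let each vertex have a list of at least $8k$ colours. Given at most $n^2$ subsets of $V$, each of size at least $k$, there is a proper partial colouring from the lists that colours at least half of each subset.
\end{lem}

\begin{proof}
Consider the colours one at a time. For each colour $c$, take an independent copy $I_c\subseteq S_c$ of the selection and its sample. Give colour $c$ to each uncoloured vertex of $I_c$ whose list contains $c$.

Let $B$ be one of the subsets, and let $s=|B|$. By the Chernoff bound and since $k\ge100\Lambda L$,
\[\PP(|S_c\cap B|>2ps)\le e^{-pk/3}\le\frac1{2k}.\]
Let $\xi_c$ be the number of vertices of $B$ that receive colour $c$ if $|S_c\cap B|\le2ps$, and let $\xi_c=0$ otherwise. Let $\mu_c$ be the expectation of $\xi_c$ conditional on the earlier colours. Each uncoloured vertex of $B$ with $c$ in its list contributes at least $1/(2k)$ to $\mu_c$. Since $0\le\xi_c\le2ps$, and $e^{-y}\le1-y/2$ for $0\le y\le1$, successive conditioning gives
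\[\E\exp\Big(\sum_c\frac{\mu_c-2\xi_c}{4ps}\Big)\le1 .\]
If more than $s/2$ vertices of $B$ are uncoloured at the end, then $\sum_c\mu_c\ge2s$ and $\sum_c\xi_c\le s/2$. By Markov's inequality, this has probability at most $e^{-1/(4p)}=n^{-3}$. A union bound completes the proof.
\end{proof}

We apply Lemma~\ref{lem:halve} in rounds with disjoint sets of colours, each time to the uncoloured parts that still have size at least $k$. If the given subsets have size less than $2^rk$, then after $r$ rounds each has fewer than $k$ uncoloured vertices.

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $h=\hadd(G)$. By~\cite{GNTT}, the vertices can be ordered so that each has at most $d=O(h\log^2(2h))$ earlier neighbours. If $h<\Lambda^2$, then $\chi_{\mathrm{list}}(G)\le d+1=O(hL^2)$.

Otherwise, Proposition~\ref{prop:main} gives an admissible $k$ with $h\le k=O(hL)$. Let $r$ be the least positive integer with $d<2^rk$, so that $r=O(\log\log h)=O(L)$. Suppose that each vertex has a list of $16k(r+1)$ colours. Assign the colours independently and uniformly to $r+1$ groups. A given list has fewer than $8k$ colours in a given group with probability at most $e^{-2k}$. So we may assume that this never happens.

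Use the first $r$ groups for $r$ rounds of Lemma~\ref{lem:halve}, applied to the sets of earlier neighbours. Each vertex is left with fewer than $k$ uncoloured earlier neighbours, and the last group completes the colouring greedily. Thus $\chi_{\mathrm{list}}(G)\le16k(r+1)=O(hL^2)$.
\end{proof}

Note that for $h\ge\log^2n$ this proof gives the sharper bound $O(h\log\log h\,\log\log n)$.

For strongly odd models, connectivity takes the place of degeneracy. We need two known results.

\begin{thm}[Censor-Hillel, Ghaffari and Kuhn~\cite{CGK}]\label{thm:cds}
There is an absolute constant $c>0$ such that every $\kappa$-connected graph on at most $n$ vertices has $\lfloor c\kappa/\log^5n\rfloor$ disjoint connected dominating sets.
\end{thm}

\begin{thm}[Gir\~ao and Narayanan~\cite{GN}]\label{thm:gn}
For every positive integer $k$, every graph with chromatic number greater than $7k$ has a $k$-connected subgraph with chromatic number at least $k$.
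\end{thm}

\begin{lem}\label{lem:connected}
There is an absolute constant $C_1$ such that, for every positive integer $t$, if $G$ has a $\lceil C_1t\Lambda^6\rceil$-connected subgraph $H$ with $\chi(H)\ge4t+6$, then $\hads(G)\ge t$.
\end{lem}

\begin{proof}
Let $m=\lceil4\Lambda\rceil$. By Theorem~\ref{thm:cds}, $H$ has $6tm$ disjoint connected dominating sets. Split them into two families of size $3tm$. Each vertex of $H$ is uncovered by at least one family. So for one family, the set $X$ of uncovered vertices has $\chi(H[X])\ge2t+3$. From $tm$ sets of this family form $t$ groups of size $m$. From each of its other $2tm$ sets take one vertex, and call it \emph{spare}.

Give a spanning tree of each set in each group a random proper red/blue colouring. Consider a group $A_1,\dots,A_m$. A vertex of $H$ outside these sets fails to see both colours in $A_3\cup\dots\cup A_m$ with probability at most $2^{3-m}<n^{-2}$. Since $t\le n$, we can fix the colourings so that this never happens. It now suffices to join the trees of each group into one coloured tree, using distinct spare vertices and vertices of $X$.

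We treat the groups in turn. For a vertex $v$ that is spare or in $X$, let $\sigma_i(v)$ be the colour of a fixed neighbour of $v$ in $A_i$. After swapping the colours on $A_2$ if necessary, $\sigma_1$ and $\sigma_2$ differ on at least $tm$ spare vertices.

First join $A_1$ to $A_2$. If some unused $v\in X$ has $\sigma_1(v)=\sigma_2(v)$, give it the other colour and use it as the link. Otherwise, recall that fewer than $2t$ vertices of $X$ have been used, so the unused ones induce a non-bipartite graph. Some edge $vv'$ between them therefore has $\sigma_1(v)=\sigma_1(v')$. Give $v'$ the colour $\sigma_1(v')$, which differs from $\sigma_2(v')$, and give $v$ the other colour. Then the path from $A_1$ through $v$ and $v'$ to $A_2$ is properly coloured.

For each $i\ge3$, take an unused spare vertex $v$ with $\sigma_1(v)\ne\sigma_2(v)$. One of these two colours equals $\sigma_i(v)$. Giving $v$ the colour opposite to $\sigma_i(v)$ lets it link $A_i$ to $A_1$ or $A_2$. Fewer than $tm$ spare vertices are used in total, so such a vertex is always available.
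\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sod}]
Let $t=\hads(G)+1$ and $\kappa=\lceil C_1t\Lambda^6\rceil$. Proposition~\ref{prop:main} gives an admissible $k$ with $4t+6\le k=O(tL^2+\Lambda L)$.

Decompose $G$ as follows. Whenever a piece has more than $\kappa$ vertices and is not $\kappa$-connected, split it along a separator of size less than $\kappa$ into two smaller pieces, each containing the separator. By induction, a piece with $s$ vertices undergoes at most $\max\{s-\kappa,0\}$ splits in total. The \emph{test sets} are the separators used, together with the final pieces having at most $\kappa$ vertices. There are at most $2n+1$ test sets, each of size at most $\kappa$.

Let $r$ be the least positive integer with $\kappa<2^rk$, so that $r=O(L)$. Using $r$ rounds of Lemma~\ref{lem:halve}, we colour part of $G$ with $8kr$ colours so that each test set has fewer than $k$ uncoloured vertices.

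Suppose that the uncoloured vertices induce a graph with chromatic number greater than $7k$. By Theorem~\ref{thm:gn}, it has a $k$-connected subgraph $F$ with $\chi(F)\ge k$. Each separator contains fewer than $k$ vertices of $F$, so at every split $F$ stays within one of the two pieces. Thus $F$ lies in a final piece $H$. Since $F$ has more than $k$ vertices, $H$ is not a test set. So $H$ is $\kappa$-connected and $\chi(H)\ge4t+6$. Lemma~\ref{lem:connected} gives $\hads(G)\ge t$, a contradiction. Hence $\chi(G)\le8kr+7k=O(tL^3+\Lambda L^2)$.
\end{proof}

\section{Open Problems}

Questions (Q1) and (Q2) remain open. The following are natural next steps.
\begin{enumerate}[label=(\arabic*)]
\item Is $\chi_f(G)=O(\hads(G))$? The factor $\log\log n$ in Theorem~\ref{thm:frac} is the sampling rate needed to overcome the factor $\Lambda^8$ in Lemma~\ref{lem:sparse}.
\item Can $\log\log n$ be replaced by $\log\log\hadd(G)$ in Theorem~\ref{thm:dom}?
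\item Can the term $\log n$ be removed from Theorem~\ref{thm:sod}? It comes from the union bound in Lemma~\ref{lem:halve}.
\end{enumerate}

\end{document}
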